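\documentclass[a4paper]{amsart}
\usepackage{amssymb,geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{nb}[thm]{Remark}
\numberwithin{equation}{section}

\title[Critical scattering for 3D quadratic Schr\"odinger equations]
{Scattering at the critical regularity for quadratic Schr\"odinger
equations and systems in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that small solutions of $iu_t+\Delta u=c_1u^2+c_2\bar u^2$ on $\R^3$
exist globally and scatter in the scale-invariant space $\dot H^{-1/2}$, with
no weights and no symmetry. We also settle the three-dimensional critical case
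for the derivative Schr\"odinger system of Colin and Colin, for every choice of
coefficients that admits a $C^2$ flow. The main tool is a frequency-restricted
estimate for a pair of resonance functions, which gains a power of the time
separating two interactions.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setting and main results}
We study the global behavior of two resonant quadratic models on
$\R\times\R^3$. The first is
\begin{equation}\tag{NLS$_2$}\label{nls}
 iu_t+\Delta u=c_1u^2+c_2\bar u^2,\qquad c_1,c_2\in\C.
\end{equation}
The second is a model for laser--plasma interaction due to Colin and Colin
\cite{CC}:
\begin{equation}\tag{CC}\label{cc}
\begin{cases}
 iu_t+\alpha\Delta u=-(\nabla\cdot w)\,v,\\
 iv_t+\beta\Delta v=-(\nabla\cdot\bar w)\,u,\\
 iw_t+\gamma\Delta w=\nabla(u\cdot\bar v),
\end{cases}
\qquad \alpha,\beta,\gamma\in\R\setminus\{0\},
\end{equation}
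where $u,v,w$ take values in $\C^3$. Scaling preserves the $\dot H^{s_c}$ norm,
with $s_c=-1/2$ for \eqref{nls} and $s_c=1/2$ for \eqref{cc}.

In dimension three the quadratic power is the Strauss exponent, so linear decay
alone does not control \eqref{nls}. Small solutions were shown to be global and
asymptotically free by Hayashi and Naumkin \cite{HN}, by Hayashi, Mizumachi and
Naumkin \cite{HMN}, and by Germain, Masmoudi and Shatah \cite{GMS}, who used this
equation to introduce the method of space-time resonances. These works assume
that the data lie in weighted spaces. For unweighted data, Tao \cite{Tao} proved
local well-posedness in $H^s$ for $s>-1/2$, and norm inflation occurs for
$s<-1/2$ \cite{Kis}. To our knowledge, for $c_1\ne0$, neither the endpoint
$s=-1/2$ nor small data scattering in any $L^2$-based Sobolev space has been
obtained.

\begin{thm}\label{thm:nls}
If $\|u_0\|_{\dot H^{-1/2}}$ is small enough, then \eqref{nls} has a global
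solution $u\in C(\R;\dot H^{-1/2})$ with $u(0)=u_0$, and there are
$u_\pm\in\dot H^{-1/2}$ such that
$$
 \lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}u_\pm\|_{\dot H^{-1/2}}=0 .
$$
Moreover, \eqref{nls} is locally well-posed for data of any size in
$H^{-1/2}(\R^3)$.
\end{thm}

The theory of \eqref{cc} depends on
$$
 \Theta=\alpha\beta\gamma\Big(\frac1\alpha-\frac1\beta-\frac1\gamma\Big).
$$
Hirayama \cite{Hir} proved small data scattering at the critical regularity in
dimensions $d\ge4$ when $(\alpha-\beta)(\alpha-\gamma)(\beta+\gamma)\neq0$. In
dimension three his critical result requires $\Theta>0$, in which case there are
no resonances. For $\Theta<0$, Hirayama and Kinoshita \cite{HK} and Hirayama,
Kinoshita and Okamoto \cite{HKO} reached local well-posedness for $s>1/2$,
leaving the critical case open.

\begin{thm}\label{thm:cc}
Suppose that $\Theta(\alpha-\gamma)(\beta+\gamma)\ne0$. Then all sufficiently
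small data in $\dot H^{1/2}(\R^3)$ give rise to global solutions of \eqref{cc},
which scatter in $\dot H^{1/2}$ in both time directions.
\end{thm}

Theorem \ref{thm:precise} adds uniqueness, analytic dependence and persistence
of regularity. In particular, small $H^1$ solutions of \eqref{cc} scatter in
$H^1$. The condition on the coefficients cannot be weakened within the class of
smooth flows.

\begin{thm}\label{thm:ill}
If $\Theta(\alpha-\gamma)(\beta+\gamma)=0$, then for no $T>0$ does \eqref{cc}
have a flow map $\dot H^{1/2}\to C([0,T];\dot H^{1/2})$ that is $C^2$ at the
origin.
\end{thm}

These obstructions go back to \cite{Hir}. We include the short proof for the
homogeneous space.

\begin{nb}
One has $\|u_0\|_{\dot H^{-1/2}}\lesssim
\min\{\|u_0\|_{L^{3/2}},\||x|^{1/2}u_0\|_{L^2}\}$. Hence Theorem \ref{thm:nls}
covers localized data down to the scale-invariant weight. It gives no pointwise
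decay rate, and it does not concern the nonlinearity $|u|^2$.
\end{nb}

We borrow the viewpoint of Schur tests from the strategy of Correia, Linares and Silva \cite{CLS} for
the Schr\"odinger--KdV system. They exploit time oscillation wherever the
resonance function is large, and they reduce the multilinear bounds to
\emph{frequency-restricted estimates} \cite{COS}, that is, to Schur tests over
sublevel sets of that function. This strategy has since produced sharp local
results for other systems on the line \cite{De,CD}. In our setting the Schur test
gives a bound of order one at each dyadic time scale, and these bounds cannot be
summed. The new ingredient is Lemma \ref{lem:fre}, which gains a negative power
of the time scale.

\begin{nb}
Several other ideas are borrowed. The function spaces come from
\cite{HHK,HTT}. The order-one bound just mentioned is a nonlinear
Loomis--Whitney inequality \cite{BCW,BHT}; see \cite{IKT} for a proof by
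Cauchy--Schwarz. That curvature improves transversal trilinear estimates is
known in restriction theory \cite{Bej}, and transversality of resonant waves was
used for a global problem, with angular regularity, in \cite{CH}. We also use
lateral norms as in \cite{IK}, the $L^2$ theory of oscillatory and Radon-type
operators \cite{Hor,PS}, a Whitney decomposition as in \cite{TVV}, and a
summation argument from \cite{MVV,BV}.
\end{nb}

Section \ref{sec:method} sets up the spaces and states the main trilinear
estimate. Section \ref{sec:fre} treats a model interaction through
frequency-restricted estimates, and Section \ref{sec:multi} reduces all resonant
interactions to that model. Theorems \ref{thm:nls} and \ref{thm:cc} are proved in
Section \ref{sec:wp}, and Theorem \ref{thm:ill} in Section \ref{sec:ill}.

\medskip
\noindent\emph{Notation.} We write $z=(t,x)$, $x=(x_1,x')$ and
$\xi=(\xi_1,\xi')$. Plane waves are written $e^{i(x\cdot\xi-t\tau)}$, and powers
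of $2\pi$ are omitted. ``Frequency'' means spatial frequency. Implicit constants
may depend on the coefficients of the equations and on a small exponent
$\eps>0$, but never on the frequency and time scales.

\section{Description of the method}\label{sec:method}

Let $V^2$ be the space of right-continuous functions $g$ on $\R$, with values in
$\C$ or in $L^2$, for which
$$
 \|g\|_{V^2}=\sup_t\|g(t)\|
 +\sup_{t_0<\dots<t_K}\Big(\sum_k\|g(t_k)-g(t_{k-1})\|^2\Big)^{1/2}<\infty .
$$
The atomic space $U^p$ has as atoms the step functions $\sum_J\one_J\phi_J$,
where the $J$ are disjoint intervals and $\sum_J\|\phi_J\|_{L^2}^p\le1$. Given a
real phase $h$, the \emph{profile} of $u$ is $e^{ith(\xi)}\hat u(t,\xi)$, and $u$
is a \emph{free wave} if its profile is constant. The norms of $V^2_h$ and
$U^p_h$ are those of the profile. We solve the equations in the space $Y_h$
defined by
$$
 \|u\|_{Y_h}=\|u^*\|_{L^2},\qquad
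 u^*(\xi)=\|e^{ith(\xi)}\hat u(t,\xi)\|_{V^2_t}.
$$
Clearly $\|u\|_{V^2_h}\lesssim\|u\|_{Y_h}$. If $P_E$ is the frequency projection
onto a measurable set $E$, then $\|P_Eu\|_{Y_h}=\|u^*\|_{L^2(E)}$. For
$h=a|\xi|^2$ we write $Y_a$. Conjugation maps $Y_a$ onto $Y_{-a}$.

The \emph{modulation} is $|\tau-h(\xi)|$. Let $Q_{<L}$ be a smooth cutoff to
modulations at most $L$, equal to one up to $L/2$. It convolves the profile in
time, so it is bounded on $V^2_h$, $Y_h$ and $L^1_tL^2_x$. We use the following
facts from \cite[Section 2]{HHK}.
\begin{enumerate}
\item[(V1)] Functions in $V^2$ have limits at $\pm\infty$, and
$V^2_h\subset U^p_h$ for $p>2$.
\item[(V2)] $\|(1-Q_{<L})u\|_{L^2_{t,x}}\lesssim L^{-1/2}\|u\|_{V^2_h}$.
\item[(V3)] Let $p>2$. If a linear map into a Banach space has norm at most $C_2$
on $U^2_h$ and at most $C_p\ge C_2$ on $U^p_h$, then its norm on $V^2_h$ is
$O(C_2(1+\log(C_p/C_2)))$.
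\end{enumerate}
An atom is bounded pointwise by the $\ell^p$ sum of its free waves. Therefore
estimates for free waves, in mixed Lebesgue norms whose exponents are all at
least $p$, extend to $U^p_h$. For instance, if $h=a|\xi|^2$, the Strichartz
estimates \cite{KT} give
\begin{equation}\label{str}
 \|u\|_{L^4_tL^3_x}\lesssim\|u\|_{U^3_h}\lesssim\|u\|_{V^2_h}.
\end{equation}

\begin{lem}\label{lem:dual}
Let $G\in L^1_{\rm loc}(\R;L^2)$ and
$I(t)=\int_0^te^{-i(t-s)h(-i\nabla)}G(s)\,ds$. Then
$\|I\|_{Y_h}\lesssim\sup|\int G\bar w\,dz|$, where the supremum is over $w$
compactly supported in time with $\|w\|_{Y_h}\le1$.
\end{lem}

\begin{proof}
For almost every $\xi$, the profile $g(t,\xi)$ of $I$ is continuous in $t$ and
vanishes at $t=0$. By monotone convergence it suffices to bound its quadratic
variation over partitions drawn from a fixed finite set of times. Choose an
optimal partition $(t_k(\xi))$ measurably, and let $S(\xi)^2$ be the
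corresponding sum of squared increments. Let $w$ have profile
$\sum_k\one_{[t_{k-1},t_k)}(g(t_k,\xi)-g(t_{k-1},\xi))$. Then
$w^*\lesssim S$ and $\int G\bar w\,dz=\|S\|_{L^2}^2$.
\end{proof}

Fix nonzero real numbers $a_1,a_2,a_3$. For $u_j\in Y_{a_j}$ with bounded
frequencies, one of which lies in $L^1_tL^2_x$, set
$$
 \mathcal T(u_1,u_2,u_3)=\int_{\R^4}u_1u_2u_3\,dz .
$$
The three frequencies satisfy $\eta_1+\eta_2+\eta_3=0$. On this set the
resonance function is a quadratic form, whose discriminant we call $D$:
$$
 \Phi=a_1|\eta_1|^2+a_2|\eta_2|^2+a_3|\eta_3|^2,\qquad
 D=a_1a_2+a_2a_3+a_3a_1 .
$$
The group velocities $2a_j\eta_j$ obey
\begin{equation}\label{wedge}
 (a_1\eta_1-a_2\eta_2)\wedge(a_3\eta_3-a_2\eta_2)=-D\,\eta_1\wedge\eta_2 .
\end{equation}

\begin{thm}\label{thm:tri}
Assume $D\ne0$. Let $u_j$ have frequencies in $N_j\le|\eta|<2N_j$, with
$N=N_1\le N_2,N_3$ and $\lambda=\max_jN_j$. For every $\eps>0$,
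\begin{equation}\label{tri1}
 |\mathcal T(u_1,u_2,u_3)|\lesssim
 \lambda^{-1/2}(\lambda/N)^{\eps}\prod_j\|u_j\|_{Y_{a_j}} .
\end{equation}
If in addition $a_2+a_3\ne0$, then
\begin{equation}\label{tri2}
 |\mathcal T(u_1,u_2,u_3)|\lesssim
 \lambda^{-1/2}(N/\lambda)^{3/4}\prod_j\|u_j\|_{Y_{a_j}} .
\end{equation}
\end{thm}

Where $\Phi$ is large, one of the three modulations is large, and (V2) plays the
role of the integration by parts in time of \cite{CLS}. Near $\Phi=0$ we square
the Duhamel integral. This produces two interactions, at times a distance $R$
apart, with resonance functions $\Phi$ and $\tilde\Phi$. For transversal waves,
the set where both are within $1/R$ of given values has measure $O(R^{-2})$.
This exactly cancels the factor $R^2$ from the two time integrals.

To do better we use the third dimension. The three characteristic hypersurfaces
in $\R^4$ have a common tangent direction, along which they are curved. As a
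result the Schur kernel is a nondegenerate oscillatory integral, and we gain
$R^{-1/2}$. By \eqref{wedge}, transversality fails for collinear frequencies.
There we rescale to the transversal case and sum over angles.

Let $\|u\|_{X^s}=\||\nabla|^su\|_{Y_1}$ for \eqref{nls}. For \eqref{cc} use the
analogous norm built on $Y_\alpha\times Y_\beta\times Y_\gamma$. A
\emph{solution} is a function in $X^{s_c}$ that satisfies Duhamel's formula. The
Duhamel term is the limit of its frequency truncations, which exists by
\eqref{bil} below.

\begin{thm}\label{thm:precise}
Consider \eqref{nls}, or \eqref{cc} with
$\Theta(\alpha-\gamma)(\beta+\gamma)\neq0$, and fix $s>-3/4$. There are
$\delta_0,C>0$ with the following properties.
\begin{enumerate}
\item Each datum of $\dot H^{s_c}$ norm less than $\delta_0$ has a unique global
solution in the ball of radius $C\delta_0$ of $X^{s_c}$. It is continuous in
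time, depends real-analytically on the datum, and scatters in $\dot H^{s_c}$.
\item If the datum is also in $\dot H^s$, then the solution lies in $X^s$ and
scatters in $\dot H^s$.
\item Each state of $\dot H^{s_c}$ norm less than $\delta_0$ is the scattering
state at $+\infty$ of exactly one solution in that ball, and likewise at
$-\infty$.
\end{enumerate}
\end{thm}

\section{Reduction to frequency-restricted estimates}\label{sec:fre}

The model interaction involves the phases
$$
 h_j(\xi)=\nu_j\cdot\xi+b_j(\kappa\xi_1^2+|\xi'|^2),\qquad j=0,1,2,
$$
with $0<\kappa\le1$ and $\nu_1=0$. For a fixed $A\ge1$ and a parameter
$\mu\ge1$, we consider the conditions
\begin{gather}
 A^{-1}\le|b_j|\le A,\qquad |\nu_0|\le A\mu,\qquad |\nu_0\cdot e_1|\ge\mu/A,
 \tag{H1}\label{H1}\\
 |\nu_2|\le A,\qquad |\nu_0\wedge\nu_2|\ge\mu/A. \tag{H2}\label{H2}
\end{gather}
The radius $r>0$ is small in terms of $A$, and $B_r=\{|\xi|\le r\}$. All
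constants in this section are independent of $\kappa$ and $\mu$.

\begin{prop}\label{prop:model}
Assume \eqref{H1} and \eqref{H2}. Let $f_j\in V^2_{h_j}$ have frequencies in
$B_r$ and modulations $O(\mu)$, with one of them in $L^1_tL^2_x$. Suppose that
the frequencies of $f_0$ lie in a measurable set $E\subset B_r$. For each
$\eps>0$ there is $\delta>0$ such that, uniformly in $\sigma\in\R$,
$$
 \Big|\int e^{i\sigma t}f_0f_1\bar f_2\,dz\Big|
 \lesssim\mu^{-1/2+\eps}|E|^\delta\prod_j\|f_j\|_{V^2_{h_j}} .
$$
\end{prop}

The proof needs three lemmas. In them we allow a constant to be added to $h_0$,
and we assume that the shell
$$
 \Sigma=\{\xi\in B_r:\ |h_0(\xi)|\le r\}
$$
is nonempty. Near the origin $|\partial_1h_0|\sim\mu$, so
$|\Sigma|\lesssim1/\mu$. The equation $h_0(\xi)=\tau$ is solved by
$\xi_1=\psi(p)$, where $p=(\tau,\xi')=O(r)$. The derivatives of $\psi$ are
uniformly bounded, and implicit differentiation gives
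\begin{equation}\label{psi}
 |\partial_\tau\psi|\sim\mu^{-1},\qquad
 |\partial_{\xi_3}^2\psi|
 =\frac{2|b_0|(1+\kappa(\partial_{\xi_3}\psi)^2)}{|\partial_1h_0|}\sim\mu^{-1}.
\end{equation}
Set $p_0=120/61<2$ and $W_R(z)=\jap{z/R}^{-10}$.

\begin{lem}\label{lem:bil}
Assume \eqref{H1}. Let $f_0$ and $f_1$ have frequencies in $\Sigma$ and $B_r$
respectively, with $\|f_0\|_{V^2_{h_0}}\le\mu^{1/2}$ and
$\|f_1\|_{V^2_{h_1}}\le1$. Then, for $R\ge1$,
\begin{gather}
 \|f_0f_1\|_{L^{p_0}(\R^4)}\lesssim\mu^C,\qquad
 \|f_0f_1\|_{L^2(\R^4)}\lesssim\mu^\eps,\label{b1}\\
 \sup_z\int W_R(z-\tilde z)|f_0(\tilde z)|^2\,d\tilde z
 \lesssim R(\mu R)^\eps,\label{b2}\\
 \iint W_R(z-\tilde z)|f_0(\tilde z)|^2|f_1(z)|^2\,dz\,d\tilde z
 \lesssim R^2(\mu R)^\eps.\label{b3}
\end{gather}
\end{lem}

\begin{proof}
\emph{Step 1. The $L^{p_0}$ bound.} First let $f_0,f_1$ be free waves. By
\eqref{psi},
$$
 f_0=\int e^{i(x_1\psi(p)+x'\cdot\xi'-t\tau)}\phi(p)\,dp,
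 \qquad\|\phi\|_{L^2}\lesssim1 .
$$
View $x_1$ as the evolution variable. This evolution preserves $L^2_{t,x'}$. By
van der Corput's lemma in $\xi_3$, its localized kernel is
$O((\mu/|x_1|)^{1/2})$. The Strichartz estimate for decay rate $1/2$ \cite{KT}
therefore gives
\begin{equation}\label{lat0}
 \|f_0\|_{L^\infty_{x_1}L^2_{t,x'}}\lesssim1,\qquad
 \|f_0\|_{L^{60}_{x_1}L^{15/7}_{t,x'}}\lesssim\mu^C .
\end{equation}

With a product cutoff in frequency, the kernel of $e^{-ith_1(-i\nabla)}$ is a
product of three one-dimensional kernels. It is bounded by
$$
 \jap{\kappa t}^{-1/2}\jap{x_1/\jap{\kappa t}}^{-10}
 \jap t^{-1}\jap{x'/\jap t}^{-10}\lesssim\jap{x_1}^{-1/2}\jap z^{-1}.
$$
Its $L^{12}_{t,x'}$ norm is thus $O(\jap{x_1}^{-5/4})$, which belongs to
$L^{60/59}_{x_1}$. Young's inequality and $TT^*$ yield
\begin{equation}\label{lat1}
 \|f_1\|_{L^{120/59}_{x_1}L^{24}_{t,x'}}\lesssim1 .
\end{equation}
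The second bound in \eqref{lat0} and the bound \eqref{lat1} extend to $U^{p_1}$,
with $p_1=120/59>2$, and hence to $V^2$. Since
$\frac1{60}+\frac{59}{120}=\frac7{15}+\frac1{24}=\frac1{p_0}$, H\"older's
inequality proves the first part of \eqref{b1}.

\emph{Step 2. The quadratic bounds.} Again let $f_0,f_1$ be free. For fixed
$\xi+\eta$ and $\xi'$, the phase $h_0(\xi)+h_1(\eta)$ is monotone in $\xi_1$,
with derivative of size $\mu$. This is the frequency-restricted estimate
$$
 |\{\xi_1:\ |h_0(\xi)+h_1(\eta)-\tau|<M\}|\lesssim M/\mu .
$$
By Plancherel's theorem it implies
$$
 \sup_{s,y_1}\|f_0(t+s,x+y)f_1(t,x)\|_{L^2_{t,x,y'}}\lesssim1 .
$$
Integration in $(s,y_1)$ gives \eqref{b3} with $\eps=0$. Bernstein's inequality
in $y'$ gives the second part of \eqref{b1} with $\eps=0$. The first bound in
\eqref{lat0} gives \eqref{b2} with $\eps=0$. These three estimates extend to
$U^2$.

On $U^{p_1}$ they hold with a loss $(\mu R)^C$. This follows from Step 1, applied
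to translates, and from $\|f_0\|_{L^\infty}+\|f_1\|_{L^\infty}\lesssim1$. Now
apply (V3) in each argument.
\end{proof}

The next lemma is a variant of H\"ormander's theorem \cite{Hor}; compare
\cite{PS}.

\begin{lem}\label{lem:osc}
Let $\varphi(p,\tilde p,\vartheta)$ be a real function with bounded derivatives
near a point of $\R^3\times\R^3\times\R^2$. Suppose that at this point the
$5\times5$ matrix
$$
 \mathcal M=\frac{\partial^2\varphi}
 {\partial(p,\vartheta)\,\partial(\tilde p,\vartheta)}
$$
satisfies $|\det\mathcal M|\gtrsim1$. If $b$ is smooth and supported
sufficiently close to the point, then the kernel
$\int e^{iR\varphi+i\varsigma\cdot\vartheta}b\,d\vartheta$ defines an operator on
$L^2(\R^3)$ of norm $O(R^{-5/2})$, uniformly in $\varsigma\in\R^2$.
\end{lem}

\begin{proof}
The kernel of $TT^*$ at $(p,q)$ is an integral in $(\tilde p,\vartheta,s)$ with
phase
$$
 R\,[\varphi(p,\tilde p,\vartheta)-\varphi(q,\tilde p,\vartheta-s)]
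 +\varsigma\cdot s .
$$
Fix $s$. The gradient of the bracket in $(\tilde p,\vartheta)$ has size
$|p-q|+|s|$, because $\mathcal M$ is invertible and the support is small. Its
higher derivatives are $O(|p-q|+|s|)$. Integration by parts bounds the
$(\tilde p,\vartheta)$ integral by $(1+R|p-q|+R|s|)^{-10}$. Integrating in $s$
and using Schur's test, we get $\|TT^*\|\lesssim R^{-5}$.
\end{proof}

Let $\chi\in C_c^\infty(B_{2r})$ be real and equal to one on $B_r$, and put
$$
 K(z)=\int e^{i(x\cdot\xi-th_2(\xi))}\chi(\xi)^2\,d\xi .
$$
We consider functions $F(z,\tilde z)$ that are superpositions of the waves
$$
 e^{i(\tilde x\cdot\xi-\tilde t\tau)}\,
 e^{-i(x\cdot\eta-t(h_1(\eta)+\sigma_1))},
 \qquad\xi=(\psi(p)+\sigma_0,\xi'),\quad p=(\tau,\xi'),
$$
with a density $\hat F(p,\eta,\sigma_0,\sigma_1)$ supported where all variables
are $O(r)$. These coordinates on Fourier space have Jacobian one. Define
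$$
 \|F\|_Z=\iint\|\hat F(\cdot,\cdot,\sigma_0,\sigma_1)\|_{L^2_{p,\eta}}
 \,d\sigma_0\,d\sigma_1 .
$$

\begin{lem}[Frequency-restricted estimate at separated times]\label{lem:fre}
Assume \eqref{H1} and \eqref{H2}, and let $R\ge2$. Let
$m(t,\tilde t)=m_0(\frac{t-t_0}R,\frac{\tilde t-t_0}R)$, where $m_0$ has bounded
derivatives and is supported in
$\{|\vartheta|\lesssim1,\ |\vartheta_1-\vartheta_2|\sim1\}$. For every interval
$J$ and all $t_0,\sigma\in\R$,
$$
 \Big|\iint_{t,\tilde t\in J}e^{i\sigma(\tilde t-t)}m(t,\tilde t)K(z-\tilde z)
 F(z,\tilde z)\overline{F(\tilde z,z)}\,dz\,d\tilde z\Big|
 \lesssim R^{-1/2}(\log R)^2\|F\|_Z^2 .
$$
\end{lem}

\begin{proof}
We may assume $|J|\lesssim R$. Expand $e^{-i\sigma t}\one_J(t)$ as a Fourier
integral in a variable $\varsigma$. Its density is
$O(\min\{R,|\varsigma+\sigma|^{-1}\})$, whose integral against
$\jap\varsigma^{-2}$ is $O(\log R)$. Do the same in $\tilde t$, with a variable
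$\tilde\varsigma$.

Now fix $\varsigma,\tilde\varsigma$ and the variables $\sigma_0,\sigma_1$ of both
copies of $F$. Mark the variables of the second copy with a tilde. The
integrations in $x$ and $\tilde x$ force
$\xi-\eta=\tilde\xi-\tilde\eta=:\varpi$. The change of variables
$(p,\eta)\mapsto(p,\varpi)$ preserves measure. By Cauchy--Schwarz in $\varpi$, it
is enough to show that for each $\varpi=O(r)$ the kernel
\begin{equation}\label{kernel}
 \chi(\xi+\tilde\xi-\varpi)^2\iint m(t,\tilde t)\,
 e^{it(\Psi+\varsigma+\sigma_1)
 -i\tilde t(\tilde\Psi+\tilde\varsigma+\tilde\sigma_1)}\,dt\,d\tilde t,
\end{equation}
smoothly cut off to $p,\tilde p=O(r)$, has operator norm
$O(R^{-1/2}\jap\varsigma^{-2}\jap{\tilde\varsigma}^{-2})$. The two resonance
functions here are
$$
 \Psi=\tilde\tau+h_1(\xi-\varpi)-h_2(\xi+\tilde\xi-\varpi),\qquad
 \tilde\Psi=\tau+h_1(\tilde\xi-\varpi)-h_2(\xi+\tilde\xi-\varpi).
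$$
They are bounded. So if $|\varsigma|+|\tilde\varsigma|\gg1$, the claim follows by
integrating by parts in time.

Otherwise put $(t,\tilde t)=(t_0,t_0)+R\vartheta$, which produces a factor $R^2$.
The factor $e^{it_0(\Psi-\tilde\Psi)}$ is a product of unimodular functions of
$p$ and of $\tilde p$, and can be discarded. After a finite partition of unity in
$\vartheta$, we apply Lemma \ref{lem:osc} with
$\varphi=\vartheta_1\Psi-\vartheta_2\tilde\Psi$. This gives the norm
$R^2R^{-5/2}$, once we have checked the determinant condition.

Let $B$ be the Jacobian matrix of $p\mapsto\xi$ at $p=0$, and let $e_\tau$ be the
unit vector in the $\tau$ direction. Set $n_1=-B^T\nu_2$ and
$n_2=e_\tau-B^T\nu_2$. Up to errors $O(r)$,
$$
 \nabla_p\Psi=\nabla_{\tilde p}\tilde\Psi=n_1,\qquad
 \nabla_{\tilde p}\Psi=\nabla_p\tilde\Psi=n_2,\qquad
 \varphi_{p\tilde p}=-(\vartheta_1-\vartheta_2)B^T(\nabla^2h_2)B .
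$$
Also $\varphi_{\vartheta\vartheta}=0$. If $e$ is a unit vector orthogonal to
$n_1$ and $n_2$, it follows that
$$
 |\det\mathcal M|=|\vartheta_1-\vartheta_2|\,|n_1\wedge n_2|^2\,
 |\nabla^2h_2(Be,Be)|+O(r).
$$
The matrix $B$ maps $e_\tau^\perp$ onto $\nu_0^\perp$, up to $O(r)$, and does not
decrease lengths on that plane. Hence \eqref{H2} gives
$|n_1\wedge n_2|=|n_1\wedge e_\tau|\gtrsim1$. Finally $e$ is orthogonal to
$n_2-n_1=e_\tau$, so the $\xi'$ component of $Be$ has length one. Therefore
$|\nabla^2h_2(Be,Be)|\ge2|b_2|$, and $|\det\mathcal M|\gtrsim1$ for small $r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}]
\emph{Step 1. Reduction to small modulations and one shell.} Write $f_j$ as
$Q_{<r}f_j$ plus a sum of pieces, each with $\tau-h_j(\xi)$ smoothly localized to
an interval of length $r$ away from zero. By (V2) and Cauchy--Schwarz, the $L^2$
norms of the pieces add up to $O(\log(2\mu))\|f_j\|_{V^2_{h_j}}$. After
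multiplication by a factor $e^{ict}$, each piece has modulation at most $r$. Its
$V^2$ norm is then controlled by its $L^2$ norm, because
$\|g\|_{V^2}^2\lesssim\|g\|_{L^2}\|g'\|_{L^2}$.

At the cost of $\log^3(2\mu)$ and a change of $\sigma$, we may thus assume that
all modulations are at most $r$. Since $h_1,h_2=O(r)$ on $B_r$, only those
frequencies of $f_0$ for which $h_0$ lies in a certain interval of length $O(r)$
contribute. Splitting this interval and adding a constant to $h_0$, we may assume
that $f_0$ has frequencies in $\Sigma\cap E$.

Normalize $\|f_0\|_{V^2_{h_0}}=\mu^{1/2}$ and $\|f_1\|_{V^2_{h_1}}=1$, and put
$G=f_0f_1$. For a bounded interval $J$ let
$$
 \mathcal D_J=\int_Je^{i\sigma t}e^{ith_2(-i\nabla)}\chi(-i\nabla)G(t)\,dt .
$$
We shall find $q<2$ such that, for every finite family of disjoint intervals,
\begin{equation}\label{goal}
 \Big(\sum_J\|\mathcal D_J\|_{L^2}^q\Big)^{1/q}\lesssim\mu^{C\eps}|E|^\delta .
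\end{equation}
By H\"older's inequality this bounds the trilinear integral over any bounded time
interval when $f_2$ is a $U^{q'}$ atom. The proposition then follows from (V1),
after renaming $\eps$.

\smallskip
\emph{Step 2. Decomposition by time separation.} We have
$$
 \|\mathcal D_J\|_{L^2}^2=\iint_{t,\tilde t\in J}e^{i\sigma(\tilde t-t)}
 K(z-\tilde z)G(\tilde z)\overline{G(z)}\,dz\,d\tilde z .
$$
Fix a large dyadic number $R_0$. Decompose smoothly into the region
$|t-\tilde t|\lesssim R_0$, labelled $R=R_0$, and the regions
$|t-\tilde t|\sim R$ for dyadic $R>R_0$. In each region, localize further to
$t=nR+O(R)$ with $n\in\mathbb Z$. Call the resulting terms $\Lambda^J_{R,n}$.
Both times lie in an interval $I_{R,n}$ of length $O(R)$ centered at $nR$, and
\begin{equation}\label{trivial}
 |\Lambda^J_{R,n}|^{1/2}\lesssim\int_{J\cap I_{R,n}}\|G(t)\|_{L^2}\,dt .
\end{equation}
Define
$$
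 y_{R_0,n}=\int_{I_{R_0,n}}\|G(t)\|_{L^2}\,dt,\qquad
 y_{R,n}=\sup_J|\Lambda^J_{R,n}|^{1/2}\quad(R>R_0).
$$
If $R>R_0$ and $\Lambda^J_{R,n}\neq0$, then $|J\cap I_{R,n}|\gtrsim R$. This
happens for only $O(1)$ intervals of a disjoint family. Using \eqref{trivial} for
$R=R_0$, we obtain
\begin{equation}\label{sumJ}
 \sum_J\|\mathcal D_J\|_{L^2}^q\lesssim\sum_R\|y_R\|_{\ell^q}^q,
 \qquad1\le q\le2 .
\end{equation}
Bernstein's inequality in $x$, together with \eqref{trivial}, \eqref{b1} and
$\|f_0\|_{L^\infty}\lesssim(\mu|E|)^{1/2}$, gives the rough bounds
\begin{equation}\label{rough}
 \|y_R\|_{\ell^{p_0}}\lesssim(\mu R)^C,\qquad
 \|y_R\|_{\ell^\infty}\lesssim(\mu R)^C|E|^{1/2}.
\end{equation}

\smallskip
\emph{Step 3. The gain.} We claim that, for small $\eps$,
\begin{equation}\label{gain}
 \|y_R\|_{\ell^2}\lesssim R^{-1/8}\mu^{C\eps}.
\end{equation}
For $R=R_0$ this follows from \eqref{b1}. Let $R>R_0$ and $R_1=R^{1+\eps}$.
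Choose real, even Schwartz functions $\omega$ on $\R$ and $\rho$ on $\R^3$ with
compactly supported Fourier transforms. We require that $\omega\ge1$ on a large
interval around $0$, and that $1-\rho^2$ vanishes at $0$ to an order $M\gg1/\eps$.

For $|t|\lesssim R$, the kernel $K(t,x)$ is bounded, and it is $O(|x|^{-M})$ when
$|x|\gg R$. Hence
$$
 \|K(t,x)(1-\rho(x/R_1)^2)\|_{L^1_x}\lesssim R^{-10}.
$$
Inserting $\rho((x-\tilde x)/R_1)^2$ in $\Lambda^J_{R,n}$ therefore causes an
error $O(R^{-9}\|G\|^2_{L^2(I_{R,n}\times\R^3)})$. By \eqref{b1}, the sum of
these errors over $n$ is acceptable. The main term has the form treated in Lemma
\ref{lem:fre}, with $F$ equal to
$$
 F_n(z,\tilde z)=\omega\Big(\frac tR-n\Big)\omega\Big(\frac{\tilde t}R-n\Big)
 \rho\Big(\frac{x-\tilde x}{R_1}\Big)f_0(\tilde z)\overline{f_1(z)} .
$$
The time cutoff $m$ is the one from Step 2, divided by the squares of the two
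factors $\omega$. The three cutoffs in $F_n$ enlarge Fourier supports by
$O(1/R)$, which is $O(r)$ if $R_0$ is large. It remains to prove that
\begin{equation}\label{Zsum}
 \sum_n\|F_n\|_Z^2\lesssim(\mu R)^{C\eps}.
\end{equation}

Write $f_0=\sum_Lf_{0,L}$ and $f_1=\sum_Lf_{1,L}$, with $L$ dyadic and
$1/R\le L\lesssim1$. Here $f_{0,L}$ has modulation $\sim\mu L$ and $f_{1,L}$ has
modulation $\sim L$, except that the pieces with $L=1/R$ contain all lower
modulations. By (V2),
\begin{equation}\label{highL}
 \|f_{0,L}\|_{L^2}+\|f_{1,L}\|_{L^2}\lesssim L^{-1/2}\qquad(L>1/R).
\end{equation}
We have $|\xi_1-\psi(\tau,\xi')|\lesssim|\tau-h_0(\xi)|/\mu$. So the part of
$F_n$ formed with $f_{0,L_0}$ and $f_{1,L_1}$ is supported in
$|\sigma_0|\lesssim L_0$, $|\sigma_1|\lesssim L_1$. Its $Z$ norm is thus at most
$C(L_0L_1)^{1/2}$ times its $L^2(\R^8)$ norm. Summing in $n$,
$$
 \sum_n\|F_n\|_Z^2\lesssim(\log R)^4\max_{L_0,L_1}L_0L_1
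 \iint W_{R_1}(z-\tilde z)|f_{0,L_0}(\tilde z)|^2|f_{1,L_1}(z)|^2
 \,dz\,d\tilde z .
$$
Each quantity under the maximum is $O((\mu R)^{C\eps})$:
\begin{itemize}
\item if $L_0,L_1>1/R$, use \eqref{highL} twice;
\item if $L_0>1/R=L_1$, use \eqref{highL} and
$\|f_{1,L_1}\|_{L^\infty_tL^2_x}\lesssim1$;
\item if $L_1>1/R=L_0$, use \eqref{highL} and \eqref{b2};
\item if $L_0=L_1=1/R$, use \eqref{b3}.
\end{itemize}
This proves \eqref{Zsum}, and Lemma \ref{lem:fre} gives \eqref{gain}.

\smallskip
\emph{Step 4. Conclusion.} Apply H\"older's inequality to \eqref{gain} and the two
bounds in \eqref{rough}, with weights $1-101\delta'$, $100\delta'$ and $\delta'$.
The resulting exponent satisfies
$$
 \frac1q=\frac{1-101\delta'}2+\frac{100\delta'}{p_0}
 =\frac12+\frac{\delta'}3 .
$$
If $\delta'$ is small in terms of $\eps$, we find
$\|y_R\|_{\ell^q}\lesssim R^{-1/10}\mu^{C\eps}|E|^{\delta'/2}$. With
\eqref{sumJ}, this proves \eqref{goal}.
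\end{proof}

\section{Multilinear estimates}\label{sec:multi}

We now prove Theorem \ref{thm:tri}. Normalize $\|u_j\|_{Y_{a_j}}=1$. We may
assume $N_2\sim N_3\sim\lambda$, since $\mathcal T$ vanishes otherwise. If the
modulations are at most $L$, only frequency triples with $\sum\eta_j=0$ and
$|\Phi|\le3L$ contribute. We call these triples \emph{interacting}.

\begin{lem}\label{lem:nonres}
For every $L>0$,
\begin{equation}\label{himod}
 |\mathcal T(u_1,u_2,u_3)-\mathcal T(Q_{<L}u_1,Q_{<L}u_2,Q_{<L}u_3)|
 \lesssim(N/L)^{1/2}.
\end{equation}
If $N\ll\lambda$ and $a_2+a_3\ne0$, then \eqref{tri2} holds.
\end{lem}

\begin{proof}
The difference in \eqref{himod} is a sum of three terms, each containing a factor
$(1-Q_{<L})u_j$. Place this factor in $L^2_t$ using (V2), and the other two in
$L^4_tL^3_x$ using \eqref{str}. In each case, Bernstein's inequality for $u_1$
closes the estimate at the cost of $N^{1/2}$.

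Now let $N\ll\lambda$ and $a_2+a_3\ne0$. Then $|\Phi|\sim\lambda^2$, so one factor
has modulation $\gtrsim\lambda^2$ and contributes $\lambda^{-1}$ in $L^2$.
Localize $u_2$ and $u_3$ to cubes of side $N$. Each cube interacts with $O(1)$
others, and the $Y$ norms are square summable over cubes.

Any two of the three group velocities now differ by $\gtrsim\lambda$. For the
corresponding pair of waves and a fixed output frequency, the set where the sum
of the two phases is within $M$ of a given value has measure
$O(MN^2/\lambda)$. So their product is bounded in $L^2$ by $N\lambda^{-1/2}$ for
free waves, and hence on $U^2\times U^2$. On $U^3\times U^3$ it is bounded by
$N^{1/2}$, by \eqref{str} and Bernstein's inequality. Applying (V3) twice gives
the bound $N^{1/2}(N/\lambda)^{1/4}$ on $V^2\times V^2$, and \eqref{tri2} follows.
\end{proof}

The remaining interactions are reduced to the model by a change of variables. Let
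$(\eta_j^0)$ be an interacting triple, $\mathsf L$ a positive diagonal matrix in
some orthonormal frame, and $\Omega>0$. Substitute
$\eta_j=\eta_j^0+\mathsf L\xi$, rescale time by $\Omega$, and pass to the frame
moving with velocity $2a_2\eta_2^0$. With amplitudes normalized so that the $V^2$
norms are preserved, $u_1,u_2,\bar u_3$ become functions $f_0,f_1,f_2$ such that
\begin{equation}\label{rescale}
 |\mathcal T|=\Omega^{-1}(\det\mathsf L)^{1/2}
 \Big|\int e^{i\sigma t}f_0f_1\bar f_2\,dz\Big|
\end{equation}
for some real $\sigma$. The new phases have quadratic parts
$\pm a_j|\mathsf L\xi|^2/\Omega$ and velocities
\begin{equation}\label{vel}
 \nu_0=\frac2\Omega\mathsf L(a_1\eta_1^0-a_2\eta_2^0),\qquad\nu_1=0,\qquad
 \nu_2=\frac2\Omega\mathsf L(a_3\eta_3^0-a_2\eta_2^0).
\end{equation}

\begin{lem}[Transversal interactions]\label{lem:trans}
Suppose that $N\sim\lambda$ or $a_2+a_3=0$. If the modulations are $O(N\lambda)$
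and every interacting triple satisfies $|\eta_1\wedge\eta_2|\gtrsim N\lambda$,
then \eqref{tri1} holds.
\end{lem}

\begin{proof}
Decompose the three frequency supports into cubes of diameter $rN$. For each
triple of cubes that contains an interacting triple, use \eqref{rescale} with
$\mathsf L=N\,\mathrm{Id}$ and $\Omega=N^2$. Take $\kappa=1$ and
$\mu=\lambda/N$.

We have $|\nu_0|\lesssim\mu$. Also $|\nu_2|\lesssim1$: this is clear if
$N\sim\lambda$, and if $a_2+a_3=0$ then $a_3\eta_3-a_2\eta_2=a_2\eta_1$. By
\eqref{wedge}, $|\nu_0\wedge\nu_2|\gtrsim\mu$, and so $|\nu_0|\sim\mu$. After a
rotation, \eqref{H1} and \eqref{H2} hold. The rescaled modulations are $O(\mu)$.

Proposition \ref{prop:model} bounds the contribution of this triple of cubes by
$N^{-1/2}\mu^{-1/2+\eps}=\lambda^{-1/2}\mu^\eps$ times the three norms. There are
$O(1)$ cubes for $u_1$, and each cube for $u_2$ interacts with $O(1)$ cubes for
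$u_3$. Cauchy--Schwarz finishes the proof.
\end{proof}

To sum over small angles we need the following form of an inequality from
\cite{MVV,BV}.

\begin{lem}\label{lem:sum}
For each dyadic $\theta\le1$, let $\mathcal P_\theta$ be a family of sets of
measure $\sim\theta^4$ with bounded overlap. Let $0<\delta<1/2$ and
$0\le g\in L^2$, and put $E_k=\{2^k\le g<2^{k+1}\}$. Then
$$
 \mathcal A_P(g):=\sum_{k\in\mathbb Z}\|g\|_{L^2(E_k\cap P)}
 \Big(\frac{|E_k\cap P|}{|P|}\Big)^\delta
 \quad\text{satisfies}\quad
 \sum_\theta\sum_{P\in\mathcal P_\theta}\mathcal A_P(g)^3\lesssim\|g\|_{L^2}^3 .
$$
\end{lem}

\begin{proof}
Choose $p<2$ with $p(\frac12+\delta)>1$, and let
$g_P=(|P|^{-1}\int_Pg^p)^{1/p}$. Chebyshev's inequality gives
$|E_k\cap P|/|P|\le\min\{1,(2^{-k}g_P)^p\}$. Summing in $k$, we get
$\mathcal A_P(g)\lesssim\theta^2g_P$.

Normalize $\|g\|_{L^2}=1$, and at scale $\theta$ split $g$ at the height
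$\theta^{-2}$. By H\"older's inequality, the lower parts contribute at most
$$
 C\sum_\theta\theta^2\int_{g\le\theta^{-2}}g^3\lesssim\int g^2 .
$$
Since $\ell^p\subset\ell^3$, the upper parts contribute at most
$$
 C\Big(\sum_\theta\theta^{2p-4}\int_{g>\theta^{-2}}g^p\Big)^{3/p}
 \lesssim\Big(\int g^2\Big)^{3/p}.\qedhere
$$
\end{proof}

\begin{lem}[Comparable frequencies]\label{lem:comp}
If $N\sim\lambda$, then $|\mathcal T(u_1,u_2,u_3)|\lesssim\lambda^{-1/2}$.
\end{lem}

\begin{proof}
By scaling we may take $\lambda=1$.

\smallskip
\emph{Step 1. Decomposition in angle and modulation.} For dyadic $\theta$, take
nested partitions of the set of lines through the origin into cells of diameter
$\sim\theta$. We regard the cells as double cones. Two cells at scale $\theta$ are
\emph{close} if their distance is at most $\theta$. Close cells have close
parents. Set
$$
 \mathcal T_\theta=\sum_{S,S'\text{ close at scale }\theta}
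 \mathcal T(P_SQ_{<\theta^2}u_1,\,P_{S'}Q_{<\theta^2}u_2,\,Q_{<\theta^2}u_3).
$$
Fix a small constant $\theta_0$. By \eqref{himod} and Lemma \ref{lem:trans},
$|\mathcal T-\mathcal T_{\theta_0}|\lesssim1$. Bernstein's inequality on the
cells, with the assumption that one $u_j$ is in $L^1_tL^2_x$, shows that
$\mathcal T_\theta\to0$ as $\theta\to0$. It therefore suffices to sum
$|\mathcal T_\theta-\mathcal T_{\theta/2}|$ over $\theta\le\theta_0$.

This difference is a sum over pairs of cells $S,S'$ at scale $\theta/2$, at
distance $O(\theta)$ from each other. In every term, all modulations are at most
$\theta^2$. The terms are of two types:
\begin{enumerate}
\item[(I)] $S$ and $S'$ are not close, so that
$|\eta_1\wedge\eta_2|\sim\theta$;
\item[(II)] one factor carries the operator $Q_{<\theta^2}-Q_{<\theta^2/4}$.
\end{enumerate}

\smallskip
\emph{Step 2. Localization to boxes.} Fix $S$, and choose coordinates whose first
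axis lies in $S$. For an interacting triple write $\eta_j=(\zeta_j,\eta_j')$. Then
$$
 |\eta_j'|\lesssim\theta,\qquad|\zeta_j|\sim1,\qquad\sum\zeta_j=0,\qquad
 \sum a_j\zeta_j^2=O(\theta^2).
$$
On the plane $\sum\zeta_j=0$, the form $\sum a_j\zeta_j^2$ has discriminant $D$.
If $D>0$, there are no interacting triples once $\theta_0$ is small. If $D<0$,
the form is a product of two independent linear forms. So $(\zeta_j)$ lies within
$O(\theta^2)$ of one of its two null lines $\R(s_1,s_2,s_3)$. For small
$\theta_0$, only a null line with $s_1s_2s_3\ne0$ can occur. Consequently each
$\zeta_j$ determines the other two, up to two choices and errors $O(\theta^2)$.

The numbers $a_js_j$ are distinct. Indeed, if $a_1s_1=a_2s_2$, then
$0=\sum a_js_j^2=s_3(a_3s_3-a_1s_1)$. All three numbers would be equal and
nonzero, which gives $\sum1/a_j=0$, that is, $D=0$. Hence
\begin{equation}\label{distinct}
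 |a_i\zeta_i-a_j\zeta_j|\sim1\qquad(i\ne j).
\end{equation}

Tile frequency space with boxes of size
$\frac r2(\theta^2\times\theta\times\theta)$, and keep those that contain a member
of an interacting triple. Each box belongs to $O(1)$ interacting triples of boxes.
For fixed $\theta$, the boxes obtained from all the cells $S$ form a family
$\mathcal P_\theta$ with bounded overlap.

\smallskip
\emph{Step 3. One triple of boxes.} Let $(P_1,P_2,P_3)$ be an interacting triple
of boxes. We claim that, for some $\delta>0$, if the $j$th factor is restricted to
a measurable set $E_j\subset P_j$, then the corresponding term is at most
\begin{equation}\label{box}
 C\prod_{j=1}^3\|u_j^*\|_{L^2(E_j)}\Big(\frac{|E_j|}{|P_j|}\Big)^\delta .
\end{equation}
Use \eqref{rescale} with $\mathsf L=\operatorname{diag}(\theta^2,\theta,\theta)$
and $\Omega=\theta^2$, so that the prefactor equals one. The phases are those of
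Section \ref{sec:fre}, with $\kappa=\theta^2$ and $\mu=1$. The velocities
\eqref{vel} are bounded, and by \eqref{distinct} condition \eqref{H1} holds for
every ordering of the three waves.

For type (I), the component of $\eta_1^0\wedge\eta_2^0$ along $e_2\wedge e_3$ is
$O(\theta^2)$. Its components involving $e_1$ therefore have total size
$\sim\theta$. By \eqref{wedge},
$$
 |\nu_0\wedge\nu_2|\sim\theta^{-4}|\mathsf L\eta_1^0\wedge\mathsf L\eta_2^0|
 \gtrsim\theta^{-4}\cdot\theta^3\cdot\theta=1 ,
$$
so \eqref{H2} holds, again for every ordering. Apply Proposition \ref{prop:model}
three times, with each wave in turn as $f_0$. The geometric mean of the three
bounds is \eqref{box}.

For type (II), order the waves so that $f_2$ has modulation $\sim1$, and normalize
their $V^2$ norms. Then $\|f_2\|_{L^2}\lesssim1$ by (V2). Since $O(1)$ shells
cover $B_r$, \eqref{b1} gives $\|f_0f_1\|_{L^{p_0}}\lesssim1$. Fix $p_0<p<2$. We
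bound the integral by $\|f_0f_1\|_{L^p}\|f_2\|_{L^{p'}}$, and interpolate both
factors with $L^\infty$. By Bernstein's inequality, the wave restricted to $E_j$
is $O((|E_j|/|P_j|)^{1/2})$ in $L^\infty$. This proves \eqref{box}.

\smallskip
\emph{Step 4. Summation.} Split each $P_j$ into the dyadic level sets of $u_j^*$.
By \eqref{box}, the triple of boxes contributes
$O(\prod_j\mathcal A_{P_j}(u_j^*))$. H\"older's inequality and Lemma
\ref{lem:sum} give
$$
 \sum_{\theta\le\theta_0}|\mathcal T_\theta-\mathcal T_{\theta/2}|
 \lesssim\prod_{j=1}^3\Big(\sum_\theta\sum_{P\in\mathcal P_\theta}
 \mathcal A_P(u_j^*)^3\Big)^{1/3}\lesssim1 .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tri}]
Lemma \ref{lem:comp} covers $N\sim\lambda$. Lemma \ref{lem:nonres} covers
$N\ll\lambda$ with $a_2+a_3\neq0$. In the remaining case, $N\ll\lambda$ and
$a_2+a_3=0$, we have $\Phi=-2a_2\,\eta_1\cdot\eta_2+O(N^2)$. By \eqref{himod} we
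may assume that all modulations are at most $cN\lambda$, for a small constant
$c$. Then $\eta_1$ and $\eta_2$ are nearly orthogonal for every interacting
triple, and Lemma \ref{lem:trans} applies.
\end{proof}

\section{Well-posedness and scattering}\label{sec:wp}

\begin{proof}[Proof of Theorem \ref{thm:precise}]
\emph{Step 1. The bilinear estimate.} Let $\mathcal B(f,g)$ be the real-bilinear
Duhamel operator of either equation. We show that, for $s>-3/4$,
\begin{equation}\label{bil}
 \|\mathcal B(f,g)\|_{X^s}\lesssim
 \|f\|_{X^{s_c}}\|g\|_{X^s}+\|f\|_{X^s}\|g\|_{X^{s_c}} .
\end{equation}
By density, we may assume that $f$ and $g$ have frequencies in a compact subset of
$\R^3\setminus\{0\}$. Lemma \ref{lem:dual} reduces \eqref{bil} to trilinear forms,
which we decompose dyadically. Let $N$ and $\lambda$ be the lowest and highest of
the three frequencies. We measure the input of lower frequency in $X^{s_c}$, and
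the other input in $X^s$.

\smallskip
\noindent\textbf{Case A.} \emph{Equation \eqref{nls}.} The coefficients are
$(1,1,-1)$ or $(-1,-1,-1)$, with $D=-1$ or $D=3$. If the lowest frequency belongs
to an input, \eqref{tri1} gives the factor
$$
 N^{1/2}\cdot\lambda^{-1/2}(\lambda/N)^\eps=(N/\lambda)^{1/2-\eps}.
$$
If it belongs to the output, the two high waves have the same coefficient. Then
\eqref{tri2} gives
$$
 (N/\lambda)^s\lambda^{1/2}\cdot\lambda^{-1/2}(N/\lambda)^{3/4}
 =(N/\lambda)^{s+3/4}.
$$

\smallskip
\noindent\textbf{Case B.} \emph{System \eqref{cc}.} Up to conjugation and sign,
all three equations lead to the form $\int(\nabla\cdot w)\,v\cdot\bar u\,dz$. The
coefficients are $(-\alpha,\beta,\gamma)$, so $D=\Theta$.

Suppose first that $w$ has the lowest frequency. The derivative costs $N$. By
\eqref{tri1}, the factor is $(N/\lambda)^{1/2-\eps}$ if $w$ is an input, and
$(N/\lambda)^{s+1-\eps}$ if $w$ is the output.

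Suppose next that $u$ or $v$ has the lowest frequency. The derivative costs
$\lambda$. The coefficients of the two high waves add up to $\beta+\gamma$ or
$\gamma-\alpha$, so \eqref{tri2} applies. The factor is $(N/\lambda)^{1/4}$ if
the low wave is an input, and $(N/\lambda)^{s+3/4}$ if it is the output.

\smallskip
In every case we gain a positive power of $N/\lambda$. We sum first in $N$, and
then in $\lambda$ by Cauchy--Schwarz on the two high waves. This proves
\eqref{bil}. It also shows that $\mathcal B(f,g)$ is continuous in time, being a
uniform limit of continuous functions.

\smallskip
\emph{Step 2. Fixed point.} The $X^s$ norm of a free wave equals the $\dot H^s$
norm of its datum. By \eqref{bil} with $s=s_c$, the Duhamel map is a contraction
on a small ball of $X^{s_c}$. Its fixed point is a convergent power series in the
datum. If the datum is also in $\dot H^s$, then \eqref{bil} shows that the Picard
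iterates converge in $X^s$, provided $\delta_0$ is small in terms of $s$. By (V1)
the profile has limits at $\pm\infty$, and this is the scattering statement.

Finally, starting the Duhamel integral at $\pm\infty$ amounts to subtracting a
free wave from $\mathcal B(f,g)$, which at most doubles its norm. The same
contraction argument then proves (3).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:nls} and \ref{thm:cc}]
Only the local statement for \eqref{nls} remains. Use the norm
$\|\jap\nabla^{-1/2}u\|_{Y_1}$, and multiply the nonlinearity by
$\one_{[0,1)}(t)$, which is a bounded operation on $Y_1$. The bilinear estimate
holds in this norm, for the following reasons.
\begin{itemize}
\item If all three frequencies are at least one, Case A above applies.
\item An input with frequencies at most one is bounded together with its
derivatives. The nonlinearity is then in $L^1_tH^{-1/2}_x$, and Lemma
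\ref{lem:dual} applies directly.
\item If only the output has frequency $N<1$, then \eqref{tri2} gives the
summable factor $\lambda^{1/2}(N/\lambda)^{3/4}$.
\end{itemize}
So small data in $H^{-1/2}$ yield solutions on $[0,1]$, unique in a small ball
and depending analytically on the data. For arbitrary $u_0\in H^{-1/2}$,
$$
 \|\ell^2u_0(\ell\,\cdot)\|_{H^{-1/2}}^2
 \sim\int\frac{|\hat u_0(\xi)|^2}{\ell^{-1}+|\xi|}\,d\xi\longrightarrow0
 \qquad\text{as }\ell\to0 .
$$
Undoing the scaling gives the solution on $[0,\ell^2]$ for all data in a
neighborhood of $u_0$.
\end{proof}

\section{Ill-posedness}\label{sec:ill}

\begin{proof}[Proof of Theorem \ref{thm:ill}]
A $C^2$ flow would make the second Picard iterate bounded from
$\dot H^{1/2}\times\dot H^{1/2}$ to $\dot H^{1/2}$ at each time $t\in(0,T]$. Let
$(a_1,a_2,a_3)=(-\alpha,\beta,\gamma)$ and $\lambda\gg1$. We test the iterate with
free waves $\bar u,v,w$ whose initial Fourier transforms are
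$|P|^{-1/2}\one_{P_j}e_1$. The $P_j$ are translates of a box $P$ centered at the
origin, and their centers add up to zero.

In both cases below, $|\Phi|\lesssim1$ on these boxes, and $\eta_3\cdot e_1$ has
constant sign and size $\lambda$. For small fixed $t$, therefore,
\begin{equation}\label{lower}
 \Big|\int_0^t\!\!\int(\nabla\cdot w)\,v\cdot\bar u\,dx\,dt'\Big|
 \gtrsim t\lambda|P|^{1/2}.
\end{equation}

\noindent\textbf{Case A.} $\Theta=0$, that is, $\sum1/a_j=0$. Take unit cubes
centered at $\lambda e_1/a_j$. The terms of order $\lambda^2$ and $\lambda$ in
$\Phi$ cancel. The right side of \eqref{lower} is $t\lambda$, whereas boundedness
of the iterate would make the left side $O(\lambda^{1/2})$.

\smallskip
\noindent\textbf{Case B.} $a_i+a_3=0$ for some $i\in\{1,2\}$. Let $k$ be the other
index in $\{1,2\}$. Take boxes of size $\lambda^{-1}\times1\times1$, with $P_k$,
$P_3$ and $P_i$ centered at $10e_2$, $\lambda e_1$ and $-\lambda e_1-10e_2$
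respectively. Then $\Phi=a_k|\eta_k|^2+a_3(|\eta_3|^2-|\eta_i|^2)=O(1)$. The right
side of \eqref{lower} is $t\lambda^{1/2}$. With wave $i$ as the output,
boundedness of the iterate would make the left side $O(1)$.

\smallskip
In each case we reach a contradiction as $\lambda\to\infty$.
\end{proof}

\end{document}
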